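# Enumerating orders in number fields with polynomial delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal O$ be an order of rank $n$. We list the suborders of $\mathcal O$ that contain a given subring and whose index divides $m$ and is at most $B$. After polynomial-time preprocessing, consecutive outputs are $O(n^4(\log m)^2)$ bit operations apart, and the memory used is polynomial in the input size. This covers both problems treated by Kirschmer and Klüners, in every degree and for every type of ramification. We also show that a successor problem which they could solve only by exhaustive search is NP-hard, that the index bound cannot be replaced by an exact index unless P = NP, and that counting overorders is #P-complete.

## 1. Introduction

Rings are commutative with 1, and subrings contain 1. An *order* of rank $n$ is a ring with additive group $\mathbb Z^n$, given by its multiplication table. Subgroups are given in Hermite normal form. The *$p$-radical* $J_p(\mathcal O)$ is the intersection of the maximal ideals of $\mathcal O$ that contain $p$.

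Let $K$ be a number field of degree $n$ with maximal order $\mathbb Z_K$. We consider two problems: list the orders of bounded index in $\mathbb Z_K$, and list the overorders of a given order $\Lambda$.

### Previous results

Marseglia [Ma] finds the overorders by testing all subgroups of $\mathbb Z_K/\Lambda$. Hofmann and Sircana [HS] iterate the computation of minimal overorders, and also treat noncommutative orders. Their method stores its output and can find an order once for each of its maximal suborders [HS, Remark 2.8]. There can be exponentially many of these, since every lattice between $\mathbb Z+p^2\mathbb Z_K$ and $\mathbb Z+p\mathbb Z_K$ is an order.

The best general algorithm I know of is due to Kirschmer and Klüners [KK]. They arrange the orders of $p$-power index in a tree, so that no order is found twice. They prove no running time bound, and their algorithm as stated can take time exponential in the size of its output. For example, if $p$ splits completely, there are $1+\binom n2$ orders of index dividing $p$. On this input, [KK, Algorithms 4.3 and 4.18] visit every lattice between $\mathbb Z+p\mathbb Z_K$ and $\mathbb Z_K$, and there are at least $p^{\lfloor (n-1)^2/4\rfloor}$ of them. Ramified primes require further searches.

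Kirschmer and Klüners also discuss the tree suggested by the Round 2 algorithm. They state that they do not know how to find the $p$-radicals $J$ with prescribed multiplier ring $(J:J)=\mathcal O$ without running through all subspaces of $J_p(\mathcal O)/p\mathcal O$.

### New results

The *delay* of a listing algorithm is the longest time it spends before the first output, between two outputs, or after the last. We count bit operations on a random access machine, with array indices handled at unit cost.

**Theorem A.** *There is a deterministic algorithm with the following input: an order $\mathcal O$ of rank $n$, a subring $\Lambda\subseteq\mathcal O$ of any rank, integers $m\ge2$ and $1\le B\le m$, and the maximal ideals of $\mathcal O$ containing $m$. It outputs, exactly once, every ring $S$ with*
$$\Lambda\subseteq S\subseteq\mathcal O,\qquad [\mathcal O:S]\mid m,\qquad [\mathcal O:S]\le B .$$
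*After polynomial-time preprocessing, its delay is $O(n^4(\log m)^2)$, with an absolute implied constant. Its memory use is polynomial in the input size.*

Given the prime factors of $m$, finding the maximal ideals reduces to factoring polynomials over finite fields [Ró]. It therefore takes expected polynomial time.

**Corollary.** *Suppose $\mathbb Z_K$ is given.*

1. *The orders of index dividing $p^e$ can be listed with delay $O(n^4e^2\log^2p)$ and polynomial memory, after preprocessing in expected polynomial time.*
2. *The same holds for the overorders of an order $\Lambda\ne\mathbb Z_K$, with delay $O(n^4\log^2[\mathbb Z_K:\Lambda])$, if the prime factors of $[\mathbb Z_K:\Lambda]$ are given.*
3. *Fix $K\neq\mathbb Q$, and let $t(X)$ be the number of orders of index at most $X$. As $X\to\infty$, these orders can be listed in expected time $t(X)(\log t(X))^{O(1)}$.*

To my knowledge, no polynomial-delay algorithm was known for either problem. The second theorem shows that three natural variants are hard.

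**Theorem B.** *Fix any prime $p$. The number field is part of the input.*

1. *Given an order $\mathcal O$ of $p$-power index in $\mathbb Z_K$, it is NP-complete to decide whether some order has a $p$-radical $J\ne p\mathcal O$ with $(J:J)=\mathcal O$. It is also NP-complete to decide whether $\mathcal O$ has an invertible ideal $J$ with $p\mathcal O\subsetneq J\subseteq J_p(\mathcal O)$.*
2. *Given orders $\Lambda\subseteq S\subseteq\mathcal O$ in $K$ with $p\mathcal O\subseteq\Lambda$, it is NP-complete to decide whether another order between $\Lambda$ and $\mathcal O$ has the same index as $S$.*
3. *Given $\mathbb Z_K$ and an order $\Lambda\supseteq p\mathbb Z_K$, counting the overorders of $\Lambda$ is #P-complete under Turing reductions.*

Suppose P ≠ NP. By part 1, the Round 2 successor problem of [KK] cannot be solved in time polynomial in the combined size of input and output. Neither can the task of listing the invertible ideals between $p\mathcal O$ and $J_p(\mathcal O)$ from $\mathcal O$ alone. That list is the first step in the ramified case of [KK, §5]. By part 2, "$\le B$" cannot be replaced by "$=B$" in Theorem A.

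Part 2 does not settle the exact-index problem in the special case $\Lambda=\mathbb Z$, $\mathcal O=\mathbb Z_K$. The algorithm has not been implemented, and I make no claims about practical timings.

### Method and credits

We first fix the image of $S$ modulo the radical. We then attach to each ring an ideal that records which of its subrings it is responsible for. The children of a ring come in at most $n$ families, each freely parametrised by a vector space, so no candidate ring is ever rejected.

The subrings of a product of finite fields are described in [KK, Proposition 3.2]. Coefficient rings and maximal subrings of finite local rings are treated by Franco Munoz [F1], who studies lifts along minimal ideals in [F2]; see also [KK, Lemma 2.12]. Our tree is modelled on the tree of numerical semigroups [RG] and on the lifting of subgroups along a chief series in computational group theory. The alternating output rule in §5 is a standard device [Un].

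## 2. Reduction to a finite ring

Until the second half of §5, let $m=q=p^e$. A subring of index dividing $q$ contains $q\mathcal O$. We therefore work in
$$R=\mathcal O/q\mathcal O,$$
and write $\Lambda$ also for its image in $R$. Given $0\le b\le e$, we must list the subrings $S\supseteq\Lambda$ of $R$ with $[R:S]\le p^b$. For additive subgroups $X$ and $Y$, we write $XY$ for the group generated by the products.

An *operation* is an addition, multiplication, gcd or exact division in $\mathbb Z/q$. It costs $O(\log^2q)$ bit operations. A subgroup of $R\cong(\mathbb Z/q)^n$ is stored by at most $n$ generators.

In any list of elements of $\mathbb Z/q$, one of least $p$-adic valuation divides the others. So Gaussian elimination and Smith reduction have their usual cubic cost. This gives the following bounds.

* **(L1)** The sum and the intersection of two subgroups cost $O(n^3)$ operations.
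* **(L2)** If $pN\subseteq\Phi\subseteq N$, lifts of an $\mathbb F_p$-basis of $N/\Phi$ cost $O(n^3)$ operations. Afterwards, the coordinates of an element cost $O(n^2)$.
* **(L3)** The pairwise products of two lists of $n$ elements, and $n$ generators of their span, cost $O(n^4)$ operations. Indeed, we form $n$ multiplication matrices, apply each to $n$ vectors, and reduce an $n^2\times n$ matrix.

## 3. The image modulo the radical

Write $R=R_1\times\dots\times R_r$ with each $R_i$ local. Let $k_i$ be the residue field of $R_i$ and $f_i$ its degree over $\mathbb F_p$, so that $\sum f_i\le n$. Let
$$\rho=(\rho_i):R\to E=k_1\times\dots\times k_r$$
be the reduction map. Its kernel $J$ is nilpotent.

For every $d$ dividing some $f_i$, choose a monic $g_d\in\mathbb Z[x]$ of degree $d$ that is irreducible modulo $p$. Put
$$W_d=(\mathbb Z/q)[x]/(g_d),\qquad F_d=W_d/pW_d .$$
If $d\mid f_i$, Hensel's lemma shows that each of the $d$ embeddings $\bar\sigma:F_d\to k_i$ lifts uniquely to a homomorphism $\sigma:W_d\to R_i$. For each such pair $(d,i)$, call one of these homomorphisms *distinguished*.

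These data can be computed in deterministic polynomial time. The subfield of $k_i$ of degree $d$ is the kernel of $y\mapsto y^{p^d}-y$. Lenstra [Le] gives deterministic polynomial-time algorithms that find a defining polynomial of an explicitly given finite field, and an isomorphism between two such fields of equal size. Newton iteration lifts idempotents and simple roots.

A *block* is a triple $(P,d,(\sigma_i)_{i\in P})$, where $\emptyset\ne P\subseteq\{1,\dots,r\}$, each $\sigma_i:W_d\to R_i$ is a homomorphism, and $\sigma_{\min P}$ is distinguished. A *pattern* is a set of blocks whose sets $P$ partition $\{1,\dots,r\}$. A pattern defines subrings
$$W=\prod_{\text{blocks}}\{(\sigma_i(w))_{i\in P}:w\in W_d\}\subseteq R,\qquad L=\rho(W)\subseteq E .$$

**Lemma 1.**

(a) *Every subring $L$ of $E$ arises from exactly one pattern.*

(b) *Every subring $S\subseteq R$ with $\rho(S)=L$ contains $W$.*

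(c) *We have $\rho(\Lambda)\subseteq L$ if and only if, in every block, the maps $\bar\sigma_i^{-1}\rho_i:\Lambda\to F_d$ for $i\in P$ are all defined and equal.*

*Proof.* (a) The ring $L$ is finite and reduced, so it is a product of fields. Its primitive idempotents determine the partition. The factor belonging to $P$ is a field of some degree $d$, and it embeds in $k_i$ for each $i\in P$. Exactly one identification of this field with $F_d$ makes the embedding at $\min P$ the distinguished one.

(b) Idempotents lift uniquely modulo a nilpotent ideal. Hence $S$ is a product of local rings $S_P\subseteq\prod_{i\in P}R_i$. By Hensel's lemma, the identification of $F_d$ with the residue field of $S_P$ lifts to a homomorphism $W_d\to S_P$. Its projection to $R_i$ lifts $\bar\sigma_i$, and so equals $\sigma_i$.

(c) This is the definition of $L$. ∎

**Lemma 2.** *After polynomial-time preprocessing, the patterns with $\rho(\Lambda)\subseteq L$ and $[E:L]\le p^b$ can be listed with a delay of $O(n^2)$ table lookups and index operations.*

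*Proof.* In the preprocessing, record which of the polynomially many maps $\bar\sigma^{-1}\rho_i|_\Lambda$ are defined and which are equal.

Build a pattern by depth-first search, treating $i=1,\dots,r$ in turn. There are two kinds of choice at step $i$.

* Open a new block, with some $d\mid f_i$ and the distinguished $\sigma_i$. This has weight $f_i-d$.
* Add $i$ to an existing block with $d\mid f_i$, choosing one of the $d$ maps $\sigma_i$. This has weight $f_i$.

Every pattern comes from exactly one sequence of choices, and its total weight is $\log_p[E:L]$. Allow a choice only if it respects Lemma 1(c) and keeps the total weight at most $b$.

There are at most $2n$ choices at each step, and each is tested by $O(1)$ lookups. Opening a block with $d=f_i$ has weight zero and is always allowed. So the search has no dead ends, and its depth is at most $n$. ∎

## 4. The tree

Fix a pattern with $\rho(\Lambda)\subseteq L$. Put
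$$A=\Lambda W,\qquad \mathfrak a=A\cap J .$$
Then $A$ is a ring, $A/\mathfrak a=L$, and $p\in\mathfrak a$. Call an $A$-submodule $N$ of $R$ *admissible* if
$$\mathfrak a\subseteq N\subseteq J\quad\text{and}\quad N^2\subseteq N .$$

By Lemma 1(b), every ring $S\supseteq\Lambda$ with $\rho(S)=L$ contains $A$. Hence $S\mapsto S\cap J$ and $N\mapsto A+N$ are mutually inverse bijections between these rings and the admissible modules. Moreover
$$[R:A+N]=[E:L]\,[J:N].\tag{1}$$

For admissible $N$, put
$$\Phi(N)=\mathfrak a+N^2 .$$
Every $A$-module $H$ between $\Phi(N)$ and $N$ is admissible, because $H^2\subseteq N^2\subseteq H$. We need the following form of Nakayama's lemma (compare [F1]).

**Lemma 3.** *If $N'\subseteq N$ are admissible and $N'+\Phi(N)=N$, then $N'=N$.*

*Proof.* Since $\mathfrak a\subseteq N'$, we have $N=N'+N^2$. If $N=N'+N^t$ with $t\ge2$, squaring gives $N^2\subseteq N'+N^{t+1}$, and so $N=N'+N^{t+1}$. Since $N$ is nilpotent, $N=N'$. ∎

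A *node* is a pair $(N,I)$, where $N$ is admissible and $I\subseteq N$ is an $A$-submodule with $NI\subseteq I$. Put
$$\mathcal D(N,I)=\{N'\subseteq N\text{ admissible}:\ N'+I=N\}.$$
The *root* is $(J,J)$. The set $\mathcal D(J,J)$ consists of all admissible modules.

Given a node $(N,I)$, write $\Phi=\Phi(N)$ and choose a chain of $A$-modules with simple quotients
$$I=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_s=I\cap\Phi ,$$
where $s=0$ is allowed. For every $j$,
$$NI_j\subseteq I\cap N^2\subseteq I_s\subseteq I_j.\tag{2}$$

The *children* of $(N,I)$ are the pairs $(H,I_j)$, where $1\le j\le s$ and $H$ is a maximal $A$-submodule of $N$ with
$$\Phi+I_j\subseteq H,\qquad I_{j-1}\not\subseteq H .$$
Such an $H$ is admissible, so by (2) each child is a node.

**Proposition 4.** *There is a disjoint decomposition*
$$\mathcal D(N,I)=\{N\}\ \sqcup\bigsqcup_{\text{children }(H,I_j)}\mathcal D(H,I_j).$$

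*Proof.* Let $(H,I_j)$ be a child and let $N'\in\mathcal D(H,I_j)$. Then
$$N'+I_j=H\ne N,\qquad N'+I_{j-1}=H+I_{j-1}=N,$$
the last equality by maximality of $H$. So $N'\in\mathcal D(N,I)\setminus\{N\}$. Also, $j$ is the least index with $N'+I_j\neq N$, and $H=N'+I_j$. Thus $N'$ determines the child, and the union is disjoint.

Conversely, let $N'\in\mathcal D(N,I)$ with $N'\neq N$. We have $N'+I_0=N$, while $N'+I_s\ne N$ by Lemma 3. Let $j\ge1$ be least such that $H:=N'+I_j\ne N$.

By (2), $H$ is admissible. Since $H+I_{j-1}=N$, the module $N/H$ is a nonzero quotient of the simple module $I_{j-1}/I_j$. So $H$ is maximal in $N$ and does not contain $I_{j-1}$. Lemma 3 gives $H+\Phi\neq N$, and maximality then gives $\Phi\subseteq H$. Hence $(H,I_j)$ is a child, and $N'\in\mathcal D(H,I_j)$. ∎

By induction on $|N|$, **every admissible module is the first component of exactly one node of the tree grown from the root.** The chain may be chosen freely at each node. We now choose it so that the children become explicit.

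The module $V=N/\Phi$ is killed by $\mathfrak a$. It is therefore a module over the product of fields $L$, and $\dim_{\mathbb F_p}V\le n$. Choose a decomposition into simple modules $V_i=Lv_i$ such that
$$V=V_1\oplus\dots\oplus V_t,\qquad (I+\Phi)/\Phi=V_1\oplus\dots\oplus V_s.\tag{3}$$
Let $I_j$ be the preimage in $I$ of $V_{j+1}\oplus\dots\oplus V_s$. Let $\kappa_i$ be the field factor of $L$ that acts nontrivially on $V_i$. For $1\le j\le s$, put
$$C_j=\{i:\ (i<j\text{ or }i>s)\text{ and }\kappa_i,\kappa_j\text{ are the same factor of }L\}.$$

**Lemma 5.** *The children $(H,I_j)$ with given $j$ correspond bijectively to the vectors $(c_i)\in\kappa_j^{\,C_j}$, through*
$$H/\Phi=\sum_{i\ne j}L\,(v_i-c_iv_j),$$
*where $c_i=0$ for $i\notin C_j$. All of them satisfy $[N:H]=|\kappa_j|$.*

*Proof.* The conditions on $H$ say that $H/\Phi$ is a complement of $V_j$ in $V$ containing $V_{j+1},\dots,V_s$. Such complements correspond bijectively, as kernels, to the $L$-linear maps $V\to V_j$ that are the identity on $V_j$ and vanish on $V_{j+1},\dots,V_s$. Such a map vanishes on every $V_i$ that belongs to a different factor of $L$. For $i\in C_j$, it sends $v_i$ to an arbitrary element $c_iv_j$ of $V_j$. ∎

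**Example.** Let $n=5$, let $p=5$ be inert in $K$, and take $\mathcal O=\mathbb Z_K$, $\Lambda=\mathbb Z$ and $e=6$. The choice $L=E$ yields only $\mathbb Z_K$.

For $L=\mathbb F_5$, the root is the order $\mathbb Z+5\mathbb Z_K$, of index $5^4$, and $s=t=4$. The $j$-th family has $5^{j-1}$ members, which gives $156$ orders of index $5^5$. A member of the $j$-th family has $t=3$ and $s=4-j$, and hence $(5^3-5^{j-1})/4$ children. This gives $31+5\cdot30+25\cdot25=806$ orders of index $5^6$. The cumulative counts $2,158,964$ agree with the computations in [KK, Example 6.1].

## 5. Proof of Theorem A and the Corollary

### One prime

List the patterns by Lemma 2. For each pattern, the elements $\sum_{i\in P}\sigma_i(x^a)$, with $0\le a<d$ and taken over all blocks, generate $W$ additively. Their images form an $\mathbb F_p$-basis of $L$. By (L1) and (L3), we obtain $A$ and $\mathfrak a$ in $O(n^4)$ operations.

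*Cost of a node.* Given $(N,I)$, compute $\Phi$, a basis of $V$, and the matrices by which the basis elements of $L$ act on $V$. By (L1)–(L3), this takes $O(n^4)$ operations.

To find (3), apply the primitive idempotents of $L$ first to a basis of $(I+\Phi)/\Phi$ and then to a basis of $V$. This gives at most $2n^2$ vectors, each of which is zero or generates a simple module. Go through them in order, and keep a vector if it lies outside the $L$-span of those already kept. If we maintain an echelon basis of that span, each test costs $O(n^2)$ operations. So (3) also costs $O(n^4)$ operations.

*Cost of the next child.* Store $j$ and the vector $(c_i)$, viewed as a counter with at most $n$ digits in base $p$. Multiply the generators in Lemma 5 by the power bases of the fields $\kappa_i$. This gives at most $n$ vectors spanning $H/\Phi$, at a cost of $O(n^2)$ operations each. Hence $H$ and $I_j$ cost $O(n^3)$ operations.

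*The index bound.* The root has index $[E:L]\le p^b$. By (1) and Lemma 5, all children in one family have the same index. If it exceeds $p^b$, skip the whole family. Indices increase down the tree, so the nodes visited are exactly those with $[R:A+N]\le p^b$.

*The delay.* Traverse the pruned tree depth first. Output $A+N$ on entering a node of even depth, and on finally leaving a node of odd depth. Each node is output once. A move along an edge produces an output exactly when it ends at even depth, which happens on every second move. Each move costs $O(n^4)$ operations, as does passing to the next pattern. The delay is therefore $O(n^4\log^2q)$ bit operations.

We store only the precomputed tables, the state of the pattern search, and the data of the at most $e+1$ nodes on the current path. This takes polynomial space.

### Several primes

The given maximal ideals determine the factorisation $m=q_1\cdots q_u$ into powers of distinct primes. By the Chinese remainder theorem, the required rings correspond to tuples $(S_1,\dots,S_u)$ with the following properties. Each $S_\nu$ is a subring of $\mathcal O/q_\nu\mathcal O$ that contains the image of $\Lambda$ and has index dividing $q_\nu$. The product of the indices is at most $B$.

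List these tuples by nested loops. In loop $\nu$, the index is bounded by $q_\nu$ and by $B$ divided by the product of the indices already chosen. No loop is empty, since the full ring is always allowed. The preprocessing does not depend on the bound, so it is done only once.

Between two outputs, each local algorithm is advanced at most once and restarted at most once. This costs
$$O\Big(n^4\sum_\nu\log^2q_\nu\Big)=O(n^4\log^2m)$$
bit operations. Updating the bounds costs $O(\sum_\nu\log m\log q_\nu)=O(\log^2m)$.

Let $y_{\nu,1},\dots,y_{\nu,n}$ be lifts of generators of $S_\nu$. Then the $n$ vectors $\sum_\nu(m/q_\nu)y_{\nu,i}$ generate $S/m\mathcal O$. Forming them and computing the Hermite normal form modulo $m$ costs $O(n^3\log^2m)$ bit operations. This proves Theorem A. ∎

*Proof of the Corollary.* Take $\mathcal O=\mathbb Z_K$. For part 1, take $\Lambda=\mathbb Z$ and $m=B=p^e$. For part 2, take $m=B=[\mathbb Z_K:\Lambda]$.

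For part 3, apply part 1 to every prime $p\le X$, with $p^e$ the largest power of $p$ not exceeding $X$, and store the results by index. Factor all integers $a\le X$ by a sieve. The orders of index $a$ are the intersections of one order of index $p^{v_p(a)}$ for each $p\mid a$, and each arises once. The expected total time is $(X+t(X))(\log X)^{O(1)}$. Every completely split prime $p$ gives an order of index $p$, so $t(X)\gg_KX/\log X$ by Chebotarev's theorem. ∎

## 6. Proof of Theorem B

Notation from §§2–5 is no longer in force. We use the following facts from [BL]. Products and colons of lattices, and $p$-radicals, can be computed in polynomial time. So can $\mathbb Z_K$, given an order of $K$ and the prime factors of its discriminant.

The lattices in Theorem B have unique Hermite normal forms of polynomial size, and the conditions on them can be checked in polynomial time. For part 1, note that a $p$-radical $J$ with $(J:J)=\mathcal O$ is an ideal of $\mathcal O$ between $p\mathcal O$ and $J_p(\mathcal O)$. Conversely, every such ideal is the $p$-radical of $\mathbb Z+J$. So the problems lie in NP and #P respectively, and it remains to prove hardness.

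### 6.1. Two tools

**Lemma 6.** *For $k\ge1$, put $\mu=4k^3$, $T=\mu^3$, and*
$$s_i=T+i+\mu i^2+\mu^2i^3\qquad(1\le i\le k).$$
*Then $T+k<s_i<4T/3$. A sum of at most three of the $s_i$, with repetitions allowed, has no other representation as a sum of $s_i$'s, up to order.*

*Proof.* The inequalities follow from $3k^3<\mu$. A sum of at most three terms is less than $4T$, so it is not a sum of four or more. Its digits in base $\mu$ are the number of terms and the first three power sums of their indices. These determine the multiset of indices, by Newton's identities. ∎

The problem *positive 1-in-3 SAT* is NP-complete ([Sc]; [GJ, LO4]). An instance is a nonempty family of three-element subsets of $\{1,\dots,k\}$, called clauses, which we may assume cover $\{1,\dots,k\}$. It is *satisfiable* if some set meets every clause in exactly one element.

Consider the following equations in $x_0,\dots,x_k\in\mathbb F_p$, for all clauses $\{a,b,c\}$:
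$$x_a+x_b+x_c=x_0,\qquad x_ax_b=x_ax_c=x_bx_c=0.\tag{4}$$
If $x_0=0$, they force $x=0$. If $x_0\ne0$, exactly one variable in each clause is nonzero. So (4) has a nonzero solution if and only if it has a solution with $x_0=1$, and this happens if and only if the instance is satisfiable.

### 6.2. Proof of part 1

We construct a local Gorenstein order in which $p$ is a product of two nonunits exactly when the instance is satisfiable.

**Step 1: an inversion problem.** Take $T$ and $s_i$ from Lemma 6, and put $D=4T$. Let $h=2$ if $p$ is odd, and $h=3$ if $p=2$. Define two subspaces of $\mathbb F_p[\pi]/(\pi^D)$.

* $Y$ consists of the elements $x_0-\sum_{i=1}^kx_i\pi^{s_i}$ for which $x$ satisfies the linear equations in (4).
* $Z$ consists of the elements whose coefficient at $\pi^{(h-1)s_a+s_b}$ vanishes whenever $a\ne b$ lie in a common clause.

We claim that the instance is satisfiable if and only if $yz=1$ for some $y\in Y$ and $z\in Z$. An invertible $y\in Y$ can be scaled to have $x_0=1$. Then
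$$y^{-1}=\sum_{j\ge0}\Big(\sum_ix_i\pi^{s_i}\Big)^j .$$
By Lemma 6, the coefficient at $\pi^{(h-1)s_a+s_b}$ is $h\,x_a^{h-1}x_b$, and this exponent is less than $D$. Since $p\nmid h$, we have $y^{-1}\in Z$ exactly when the quadratic equations in (4) hold. This proves the claim.

**Step 2: factoring $p$.** Let $\mathfrak o=\mathbb Z_p[\pi]$ with $\pi^{8D}=p$, and normalise its valuation by $v(\pi)=1$. Then $\mathfrak o/\pi^D\mathfrak o=\mathbb F_p[\pi]/(\pi^D)$. Let $\tilde Y$ and $\tilde Z$ be the sets of polynomials in $\pi$ over $\mathbb Z_p$, of degree less than $D$, that reduce into $Y$ and $Z$. Put
$$\mathfrak m=\pi^{3D}\tilde Y+\pi^{5D}\tilde Z+\pi^{6D}\mathfrak o,\qquad A=\mathbb Z_p+\mathfrak m .$$
We have $\mathfrak m^2\subseteq\pi^{6D}\mathfrak o$ and $p\mathfrak o\subseteq\mathfrak m$. So $A$ is a local ring with maximal ideal $\mathfrak m$.

Suppose the instance is satisfiable. Take $y,z$ as in Step 1, and lift $y$ to $\tilde y\in\tilde Y$. Then
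$$p=(\pi^{3D}\tilde y)(\pi^{5D}\tilde y^{-1}),$$
and both factors lie in $\mathfrak m$.

Conversely, suppose only that
$$\alpha\beta\equiv p\pmod{p^2\mathfrak o}\quad\text{for some }\alpha,\beta\in\mathfrak m.\tag{5}$$
Then $v(\alpha)+v(\beta)=8D$. Valuations of elements of $\mathfrak m$ lie in $[3D,4D)\cup[5D,\infty]$. So, after exchanging the factors if necessary, $v(\alpha)=3D$ and $v(\beta)=5D$. Modulo $\pi^D$, the elements $\alpha/\pi^{3D}$ and $\beta/\pi^{5D}$ then lie in $Y$ and $Z$ and have product 1. Hence the instance is satisfiable.

**Step 3: making the ring Gorenstein.** We use the known device of doubling a ring by its dual; see [BDS]. Let $\tau:\mathbb Q_p(\pi)\to\mathbb Q_p$ be the coefficient of $\pi^{8D-1}$ in the power basis. The lattice $\mathfrak o$ is self-dual for the pairing $\tau(xy)$. So the dual $A^*$ of $A$ is an $A$-module with $\mathfrak o\subseteq A^*\subseteq p^{-1}\mathfrak o$.

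Let $\theta^2=\pi$, and put
$$G=A\oplus\theta p^2A^* .$$
This is a ring, because $(\theta p^2A^*)^2\subseteq p^2\mathfrak o\subseteq A$. It lies between $p^2\mathbb Z_p[\theta]$ and $\mathbb Z_p[\theta]$, and it is local with maximal ideal $\mathfrak m\oplus\theta p^2A^*$.

If $p$ is a product of two nonunits of $G$, their first components satisfy (5). Together with Step 2, this gives
$$p\text{ is a product of two nonunits of }G\iff\text{the instance is satisfiable}.\tag{6}$$

Define $\lambda(x+\theta p^2w)=\tau(w)$ for $x,w\in\mathbb Q_p(\pi)$. Then
$$\lambda\big((x+\theta p^2w)(x'+\theta p^2w')\big)=\tau(xw'+x'w).$$
So $G^\dagger=G$, where $\dagger$ denotes the dual for the pairing defined by $\lambda$. Every full lattice $J$ satisfies $(J:J)=(JJ^\dagger)^\dagger$. Hence $(J:J)=G$ implies $JJ^\dagger=G$. In that case $J$ is invertible, and so principal because $G$ is local. Conversely, every nonzero principal ideal has multiplier ring $G$.

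**Step 4: the global order.** Let $K=\mathbb Q(\theta)$, where $\theta^{16D}=p$. The degree is polynomial in $k$, and all prime factors of the discriminant of $\mathbb Z[\theta]$ divide $2pD$. So $\mathbb Z_K$ can be computed in polynomial time. Since the defining polynomial is Eisenstein, $\mathbb Z_K\otimes\mathbb Z_p=\mathbb Z_p[\theta]$.

Let $\mathcal O=\mathbb Z_K\cap G$. This order contains $p^2\mathbb Z_K$, has completion $G$ at $p$, and can be computed in polynomial time by linear algebra.

The ideals $J$ between $p\mathcal O$ and $J_p(\mathcal O)$ correspond, by completion, to the proper ideals of $G$ containing $p$. By Step 3, the following conditions on such a $J$ are equivalent:

* $(J:J)=\mathcal O$;
* $J$ is invertible;
* the completion of $J$ is $\alpha G$ for some nonunit $\alpha$ dividing $p$.

Moreover, $J\ne p\mathcal O$ exactly when $p/\alpha$ is a nonunit. Both assertions of part 1 now follow from (6). ∎

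### 6.3. Proof of part 2

Consider the following bilinear equations in $x,w\in\mathbb F_p^{k+1}$, for all $i,j$ and all clauses $\{a,b,c\}$ in every ordering:
$$x_iw_j-x_jw_i=0,\qquad (x_a+x_b+x_c-x_0)\,w_j=0,\qquad x_aw_b=0 .$$
If $x$ and $w$ are nonzero, the first equations make them proportional. So there is a solution with $x\ne0$ and $w\ne0$ exactly when the instance is satisfiable. Write the equations as $w^{\mathsf T}M_ix=0$ for $1\le i\le h$, where $M_i:X\to Y$ are linear maps and $X,Y$ are copies of $\mathbb F_p^{k+1}$.

Apply Lemma 6 with $h+k+1$ in place of $k$. Let $\pi^{3T}=p$, and put
$$R=\mathbb Z[\pi]/(p)=\mathbb F_p[\pi]/(\pi^{3T}),\qquad C=\pi^{2T}R .$$
Let $U$ be the span of the monomials $u_i=\pi^{s_i}$ for $i\le h$. Identify $X$ with the span of the other $k+1$ monomials $\pi^{s_i}$. Then $(U+X+C)\,C=0$.

The pairwise products of the $\pi^{s_i}$ are distinct nonzero monomials in $C$, and none of them is among $\pi^{2T},\dots,\pi^{2T+k}$. We can therefore define a linear surjection $\psi:C\to Y$ with
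$$\psi(u_ix)=M_ix\quad(x\in X),\qquad \psi(U^2)=\psi(X^2)=0 .$$
Let $\Lambda\subseteq S\subseteq\mathcal O$ be the preimages in $\mathbb Z[\pi]$ of the rings
$$\mathbb F_p+U+\ker\psi\ \subseteq\ \mathbb F_p+U+C\ \subseteq\ \mathbb F_p+U+X+C .$$

Then $\mathcal O/\Lambda=X\oplus Y$ and $S/\Lambda=Y$. A subspace $P\subseteq X\oplus Y$ corresponds to a ring exactly when $M_ix\in P\cap Y$ for all $(x,y)\in P$ and all $i$.

Suppose such a subspace $P\ne Y$ has the same dimension as $Y$. Then it contains some $(x,y)$ with $x\neq0$, and some $w\ne0$ annihilates the proper subspace $P\cap Y$ of $Y$. Hence $w^{\mathsf T}M_ix=0$ for all $i$. Conversely, a solution with $x,w\neq0$ gives the subspace $P=\mathbb F_px\oplus w^\perp$. So a second order of the same index exists exactly when the instance is satisfiable. ∎

In parts 1 and 2, the full list for an unsatisfiable instance has exactly one entry, namely $p\mathcal O$ or $S$. Suppose a listing algorithm ran in time polynomial in the size of its input and output. Running it for the time allowed for a one-entry list would then decide satisfiability. This proves the consequences stated after Theorem B.

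### 6.4. Proof of part 3

For a simple graph $\Gamma$ on $\{1,\dots,k\}$, let $z(\Gamma)$ be the number of pairs of vertex sets $X\subseteq Y$ such that no edge joins a vertex of $X$ to a vertex of $Y$. Colour $X$ by 1, $Y\setminus X$ by 2, and the remaining vertices by 3. Then $z(\Gamma)$ counts the homomorphisms from $\Gamma$ to the graph with edges $13$ and $23$ and loops at $2$ and $3$.

Dyer and Greenhill [DG] proved that counting homomorphisms to a fixed connected graph is #P-complete, unless that graph is a single vertex, a complete graph with all loops, or a complete bipartite graph without loops. Hence computing $z(\Gamma)$ is #P-hard.

**Step 1: from graphs to semigroups.** A numerical semigroup is a cofinite submonoid $\Sigma$ of $\mathbb Z_{\ge0}$. Let $\operatorname{ov}(\Sigma)$ be the number of numerical semigroups containing $\Sigma$. With $T$ and $s_i$ from Lemma 6, put
$$F=100T,\qquad c_i=34T+s_i,\qquad \Delta=\{F-c_i-c_j: ij\text{ an edge}\}.$$
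Then $\Delta\subseteq(29T,30T)$ and $35T<c_i<35T+T/3$. Define
$$\Omega=\{F\}\cup\{F-c_i:1\le i\le k\}\cup(F-\Delta),$$
$$\Sigma=\{0\}\cup\Delta\cup\{a\in\mathbb Z: a>50T,\ a\notin\Omega\}.$$

We determine the semigroups $\Sigma'\supseteq\Sigma$ that do not contain $F$. If $a\in\Sigma'$, then $F-a\notin\Sigma'$. It follows that every element of $\Sigma'\setminus\Sigma$ is some $c_i$ or some $F-c_i$. So
$$\Sigma'=\Sigma\cup\{c_i:i\in X\}\cup\{F-c_i:i\notin Y\}$$
for unique vertex sets $X$ and $Y$.

In a set of this form, every sum of two nonzero elements exceeds $58T$. The set is therefore closed under addition exactly when no such sum equals $F$, lies in $F-\Delta\subseteq(70T,71T)$, or equals $F-c_j\in(64T,65T)$ with $j\in Y$.

The value $F$ is avoided exactly when $X\subseteq Y$. A sum below $71T$ has both summands in $\Delta\cup\{c_i:i\in X\}$, and there are three cases.

* A sum of two elements of $\Delta$ lies in $(58T,60T)$ and imposes no condition.
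* An element of $c_i+\Delta$ lies in $(64T,66T)$. By Lemma 6, $F-c_j\in c_i+\Delta$ exactly when $ij$ is an edge.
* A sum $c_i+c_j$ lies in $(70T,71T)$. By Lemma 6, it lies in $F-\Delta$ exactly when $ij$ is an edge.

So $\Sigma'$ is a semigroup exactly when the pair $(X,Y)$ is counted by $z(\Gamma)$. Taking $X=\emptyset$ and $Y=\{1,\dots,k\}$ shows that $\Sigma$ itself is a semigroup. So is $\Sigma\cup\{F\}$, because $F$ is the largest integer outside $\Sigma$. Therefore
$$z(\Gamma)=\operatorname{ov}(\Sigma)-\operatorname{ov}(\Sigma\cup\{F\}).\tag{7}$$

**Step 2: from semigroups to orders.** Now let $\Sigma$ be any numerical semigroup that contains all integers greater than $F$. We compute $\operatorname{ov}(\Sigma)$ in time polynomial in $F$, using an oracle that counts overorders.

Let $\ell>\max(F,p)$ be prime. Put $K=\mathbb Q(\zeta,\pi)$, where $\zeta$ is a primitive $\ell$-th root of unity and $\pi^\ell=p$. Only $p$ and $\ell$ divide the discriminant of $\mathbb Z[\zeta,\pi]$, so $\mathbb Z_K$ can be computed in time polynomial in $\ell$.

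The prime $p$ is unramified in $\mathbb Z[\zeta]$. Write $\mathbb Z[\zeta]/(p)\cong\kappa^g$, where $\kappa$ is a finite field containing an element $\bar\zeta$ of order $\ell$. The polynomial $x^\ell-p$ is Eisenstein at each of the $g$ primes above $p$. Hence
$$\mathbb Z_K/p\mathbb Z_K\cong\big(\kappa[\pi]/(\pi^\ell)\big)^g .$$

Let $\kappa[\Sigma]\subseteq\kappa[\pi]/(\pi^\ell)$ be the $\kappa$-span of the $\pi^a$ with $a\in\Sigma$. Let $\Lambda$ be the preimage of $\kappa[\Sigma]^g$ in $\mathbb Z_K$. Every ring containing $\kappa[\Sigma]^g$ contains the $g$ primitive idempotents and so is a product. Thus $\Lambda$ has exactly $\nu^g$ overorders, where $\nu$ is the number of $\kappa$-algebras between $\kappa[\Sigma]$ and $\kappa[\pi]/(\pi^\ell)$. One oracle call therefore determines $\nu$.

The automorphism $\pi\mapsto\bar\zeta\pi$ has order $\ell$ and permutes these $\nu$ algebras. Its eigenvalues on $1,\pi,\dots,\pi^{\ell-1}$ are distinct. So the fixed algebras are exactly those spanned by monomials, and these correspond to the semigroups containing $\Sigma$. All other orbits have size $\ell$. Hence
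$$\nu\equiv\operatorname{ov}(\Sigma)\pmod\ell .$$

Do this for the first $F+1$ primes $\ell>\max(F,p)$. By Chebyshev's estimates, these primes are polynomially bounded in $F$. Since $\operatorname{ov}(\Sigma)\le2^F$, the Chinese remainder theorem determines $\operatorname{ov}(\Sigma)$. As $F$ is polynomial in $k$, equation (7) completes the reduction. ∎

## References

[BDS] V. Barucci, M. D'Anna, F. Strazzanti, *A family of quotients of the Rees algebra*, Comm. Algebra 43 (2015), 130–142.

[BL] J. A. Buchmann, H. W. Lenstra, Jr., *Approximating rings of integers in number fields*, J. Théor. Nombres Bordeaux 6 (1994), 221–260.

[DG] M. Dyer, C. Greenhill, *The complexity of counting graph homomorphisms*, Random Structures Algorithms 17 (2000), 260–289.

[F1] F. Franco Munoz, *Subrings of finite commutative rings*, arXiv:1712.02025.

[F2] F. Franco Munoz, *On minimal extensions of rings and applications*, arXiv:1712.02026.

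[GJ] M. R. Garey, D. S. Johnson, *Computers and Intractability*, Freeman, 1979.

[HS] T. Hofmann, C. Sircana, *On the computation of overorders*, Int. J. Number Theory 16 (2020), 857–879; arXiv:1909.10860.

[KK] M. Kirschmer, J. Klüners, *Enumerating orders in number fields*, arXiv:2411.08568.

[Le] H. W. Lenstra, Jr., *Finding isomorphisms between finite fields*, Math. Comp. 56 (1991), 329–347.

[Ma] S. Marseglia, *Computing the ideal class monoid of an order*, J. London Math. Soc. 101 (2020), 984–1007.

[RG] J. C. Rosales, P. A. García-Sánchez, *Numerical Semigroups*, Springer, 2009.

[Ró] L. Rónyai, *Computing the structure of finite algebras*, J. Symbolic Comput. 9 (1990), 355–373.

[Sc] T. J. Schaefer, *The complexity of satisfiability problems*, Proc. 10th ACM STOC (1978), 216–226.

[Un] T. Uno, *Two general methods to reduce delay and change of enumeration algorithms*, Technical Report, National Institute of Informatics, 2003.
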